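\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\d{\,{\rm d}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\md#1{\,({\rm mod}\,#1)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Prime values of the order of CM elliptic curves]
{Prime values of the order of CM elliptic curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the elliptic curves over the prime fields $\F_p$, $p\le x$, whose
endomorphism ring is the quadratic order of discriminant $-d$. Koblitz's
conjecture predicts how often such a curve has a prime number of points. We
prove the predicted asymptotic formula for almost all $d$, simultaneously for
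all $x$ between $d^{1+\varepsilon}$ and $d^{2-\varepsilon}$. Beyond $x=d^2$ the
relevant moduli exceed the length of the Hasse interval. We nevertheless obtain
a lower bound of the expected order up to $x=d^{17/8-\varepsilon}$ for a
positive proportion of $d$. We also show that almost every prime $p$ is the
order of an elliptic curve over a prime field with CM discriminant at most
$p^{8/17+\varepsilon}$ in absolute value. All the results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

An elliptic curve over $\F_p$ is best suited to cryptography when its group of
points has prime order. Koblitz \cite{Ko88} conjectured that, barring
congruence obstructions, the reduction of a fixed curve $E/\Q$ has this
property for asymptotically $C_E^{\rm twin}x/(\log x)^2$ primes $p\le x$; the
constant was corrected by Zywina \cite{Zy11}. Since both $p$ and $|E(\F_p)|$
have to be prime, this is a problem of twin prime type.

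For a fixed curve, sieve methods give almost primes. Write $P_r$ for an integer
with at most $r$ prime factors. For curves without complex multiplication (CM),
Miri \& Murty \cite{MM01}, Steuding \& Weng \cite{SW05} and David \& Wu
\cite{DW12} obtained $P_{16}$, $P_9$ and $P_8$ respectively, under the
generalized Riemann hypothesis (GRH). Proofs of the GRH have recently been
announced (see \cite{Liu26} and the work of OpenAI cited there), but we make no
use of them. In the CM case, Cojocaru \cite{Co05} obtained $P_5$, and Iwaniec
\& Jim\'enez Urroz \cite{IU10,JU08} obtained $P_2$ up to a fixed factor.

Prime orders were reached by Balog, Cojocaru \& David \cite{BCD11}, who proved
the conjecture on average over the curves $y^2=x^3+ax+b$ with $(a,b)$ in a
large box; see also \cite{DKS17,GHLW26}. Such a family meets essentially all
the isogeny classes modulo $p$, and the CM curves in it are negligible. These
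results therefore say nothing about CM curves. Those are the subject of this
paper.

Let ${\mathcal O}_d$ be the quadratic order of discriminant $-d<0$. We denote
by $\pi_d^{\rm twin}(x)$ the number of pairs of primes $p,q\ge5$, with
$p\le x$, for which there is an elliptic curve $E/\F_p$ such that
$$
{\rm End}(E)\simeq{\mathcal O}_d
\qquad\text{and}\qquad
|E(\F_p)|=q .
$$
In other words, we count the prime orders among the reductions of a curve with
CM by ${\mathcal O}_d$, all twists being allowed. This number vanishes unless
$d\equiv3\md 8$. For such $d$, Koblitz's conjecture takes the form
$$
\pi_d^{\rm twin}(x)\sim C_d^{\rm twin}\int_2^x\frac{\d u}{(\log u)^2},
$$
with a constant $C_d^{\rm twin}>0$, typically of size $1/\sqrt d$, which is
described in Section \ref{constant}. Our main result is that this formula holds
for almost all $d$ in a power range of $x$.

\begin{theorem}\label{T1}
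Let $\varepsilon>0$ and $A>0$. For all but $O_{\varepsilon,A}(Q/(\log Q)^A)$ of
the integers $d\le Q$ with $d\equiv3\md8$, the formula
$$
\pi_d^{\rm twin}(x)
=\bigg\{1+O_{\varepsilon,A}\bigg(\frac1{(\log x)^A}\bigg)\bigg\}\,
C_d^{\rm twin}\int_2^x\frac{\d u}{(\log u)^2}
$$
holds for every $x$ with $d^{1+\varepsilon}\le x\le d^{2-\varepsilon}$.
\end{theorem}

At the end of this range the family is thin. Modulo a typical prime
$p\asymp x$ it meets only about $p^{1/4}$ of the roughly $4\sqrt p$ isogeny
classes.

The exponent $2$ is a natural limit. The pairs to be counted are the solutions
of
$$
4p-(p+1-q)^2=dv^2,
$$
and typically $v^2\asymp x/d$. Given $p$ and $v$, the prime $q$ must lie in
prescribed classes modulo $v^2$, inside an interval of length $4\sqrt p$. When
$x>d^{2+\varepsilon}$ the modulus is larger than the length of the interval,
and even the GRH gives no information on such progressions. Our second result
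passes this limit.

\begin{theorem}\label{T2}
Let $2\le\kappa<17/8$. There is a constant $c=c(\kappa)>0$ such that, for
$Q\ge Q_0(\kappa)$ and $x=Q^\kappa$, at least $cQ$ integers $d\le Q$ satisfy
$$
\pi_d^{\rm twin}(x)\ge\frac{c\,x}{\sqrt d\,(\log x)^2}.
$$
\end{theorem}

The same method applies to the construction of a curve with a prescribed prime
number $p$ of points, whose cost is governed by the least admissible $d$.
Br\"oker \& Stevenhagen \cite{BS08} expect this to be about $(\log p)^2$. On
the Riemann hypothesis one gets $d\le p^{1/2+\varepsilon}$ for almost all $p$
by taking the second prime close to an end of the Hasse interval. We go below
the square root.

\begin{theorem}\label{T3}
Let $\theta>8/17$ and $A>0$. For all but $O_{\theta,A}(x/(\log x)^A)$ primes
$p\le x$, there are a prime $q\ne p$, an integer $d\le p^\theta$, and elliptic
curves $E/\F_p$ and $E'/\F_q$ with endomorphism ring ${\mathcal O}_d$, such
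that
$$
|E(\F_p)|=q\qquad\text{and}\qquad|E'(\F_q)|=p .
$$
\end{theorem}

In these theorems $x$ is at most a fixed power of the size of the
discriminants. They do not give infinitely many prime orders for any single
curve, and that problem remains open.

To prove Theorem \ref{T1}, we show that if the error term were large for many
$d$, it would have a large mean over an arithmetic progression of small
difference (Theorem \ref{inverse}). The large sieve for square moduli rules
this out. The reduction to a mean square estimate for primes follows the
pattern of \cite{BCD11,DKS17}. The inverse theorem is in the spirit of that of
Peluse \& Prendiville \cite{PP24} for the nonlinear Roth configuration, which
is essentially the case $v=1$. Applying it to the error term itself is a known
device, called stashing in \cite{Ma21}. Our new point is that the average over
$v$ permits a short proof which works up to $v=x^{1/4-\varepsilon}$.

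For Theorems \ref{T2} and \ref{T3} we take $v=rs$ with $r$ a small prime. We
show that the conditions modulo $r^2$ behave like a random sampling of the
solutions modulo $s^2$. The use of traces to make divisibility conditions
independent is modelled on Helfgott \& Radziwi\l\l\ \cite{HR21}.

Throughout, $p,q,\ell$ denote primes, $x$ is large and $L:=\log x$. We write
$e(\alpha)=e^{2\pi i\alpha}$, and $\E$ denotes an average. The symbol
$\|\cdot\|$ is the distance to $\Z$ for a real number and the operator norm for
a matrix. Implied constants may depend on fixed parameters such as
$A,\varepsilon,\eta,\theta$.

\section{Koblitz's Conjecture in the CM case}\label{constant}

Define the symmetric polynomial
$$
\Delta(n,m):=4n-(n+1-m)^2=2(n+m)-(n-m)^2-1 .
$$
Let $p,q\ge5$. The integer $t=p+1-q$ is odd, so a curve over $\F_p$ with $q$
points is ordinary. By Deuring's theorem \cite[Theorems 4.1 and 4.2]{Wa69},
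there is such a curve with endomorphism ring ${\mathcal O}_d$ if and only if
\begin{equation}\label{CM}
\Delta(p,q)=dv^2\qquad\text{for some integer $v\ge1$.}
\end{equation}
As $\Delta(p,q)\equiv3\md8$, any solution of (\ref{CM}) has $v$ odd and
$d\equiv3\md8$. Counting the possible $t$ and $v$ gives the trivial bound
\begin{equation}\label{trivial}
\pi_d^{\rm twin}(x)\ll x/\sqrt d .
\end{equation}

Let $d\equiv3\md8$. The integer solutions of $\Delta(n,m)=dv^2$, $v\ge1$,
correspond to the elements $\alpha=(t+v\sqrt{-d})/2$ of ${\mathcal O}_d$ in the
upper half-plane, through $n=N(\alpha)$ and $m=N(\alpha-1)$. Let $\chi_d$ be
the Kronecker symbol $(-d/\cdot)$. The number $\nu_d(\ell)$ of classes
$\alpha$ modulo $\ell$ with $\ell\mid N(\alpha)N(\alpha-1)$ is $4\ell-4$, $2$
or $2\ell$ according as $\chi_d(\ell)=1$, $-1$ or $0$. The usual heuristic thus
leads to
$$
C_d^{\rm twin}:=\frac{\pi}{\sqrt d}\prod_\ell\sigma_d(\ell),
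\qquad
\sigma_d(\ell):=\frac{1-\nu_d(\ell)/\ell^2}{(1-1/\ell)^2},
$$
the primes being taken in increasing order. We have $\sigma_d(\ell)\ge1/4$ and
\begin{equation}\label{sigma}
\log\sigma_d(\ell)=-2\chi_d(\ell)/\ell+O(1/\ell^2).
\end{equation}

We compare the primes with the integers free of small prime factors. Put
$z:=\exp(\sqrt L)$. For $n\ge1$, let $\lambda(n):=\log n$ if $n$ is a prime
greater than $\sqrt x$, and $\lambda(n):=0$ otherwise. Let
$\lambda^\sharp(n):=\prod_{\ell\le z}(1-1/\ell)^{-1}$ if $n$ has no prime
factor $\ell\le z$, and $\lambda^\sharp(n):=0$ otherwise. Finally let
$$
\lambda^\flat:=\lambda-\lambda^\sharp .
$$
The three functions are supported on odd integers, and are at most $2L$ in
absolute value for $n\le3x$.

\begin{lemma}\label{model}
Let $\eta,A>0$ and $x^{1/2}\le Q\le x^{1-\eta}$. For all but $O(Q^{3/4})$ of
the $d\le Q$ with $d\equiv3\md8$, we have
$L^{-1}\ll\sqrt d\,C_d^{\rm twin}\ll L$ and
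$$
\psi_d^\sharp(x):=\sum_{v\ge1}\sum_{\substack{n\le x,\ m\ge1\\ \Delta(n,m)=dv^2}}
\lambda^\sharp(n)\lambda^\sharp(m)=\{1+O(L^{-A})\}\,C_d^{\rm twin}x .
$$
\end{lemma}

\begin{proof}
In the basis $1,(1+\sqrt{-d})/2$, the elements $\alpha$ to be counted lie in a
convex set of area $\pi x/\sqrt d$ and diameter $O(\sqrt x)$. Each class modulo
$k$ therefore contains $\pi x/(k^2\sqrt d)+O(\sqrt x)$ of them. The fundamental
lemma of the sieve \cite[Theorem 2.5]{HR74}, with level $x^{\eta/10}$, gives
$$
\psi_d^\sharp(x)=\{1+O(L^{-A})\}\frac{\pi x}{\sqrt d}\prod_{\ell\le z}\sigma_d(\ell).
$$
By (\ref{sigma}) the product is $\gg L^{-1}$ and $\ll L$. It remains to show
that $\sum_{\ell>z}\chi_d(\ell)/\ell\ll L^{-A}$.

By the zero density theorem \cite[Theorem 12.2]{Mo71}, all but $O(Q^{1/2})$
primitive characters $\chi$ of conductor at most $Q$ satisfy $L(s,\chi)\ne0$
for $\Re s\ge0.99$, $|\Im s|\le Q$. For such a $\chi\ne1$ the explicit formula
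gives
$$
\sum_{\ell\le y}\chi(\ell)\log\ell\ll(y^{0.99}+y/Q)(\log Qy)^2 .
$$
We use this for $y\le\exp(Q^{1/10})$ and the Siegel--Walfisz theorem for larger
$y$. Partial summation yields $\sum_{\ell>z}\chi(\ell)/\ell\ll L^{-A}$. Passing
to an induced character $\chi_d$ changes the sum by $O(L/z)$. An excluded
conductor $d_0$ accounts for at most $\sqrt{Q/d_0}$ values of $d$, which makes
$O(Q^{3/4})$ in total.
\end{proof}

We will often use the following parametrization. For $w$ odd,
\begin{equation}\label{param}
w\mid\Delta(n,m)\iff(n,m)\equiv\big(u^2,(u-1)^2\big)\md w\ \text{ for some $u$},
\end{equation}
and $u$ is unique modulo $w$, being given by $2u\equiv n+1-m$.

\section{Primes in arithmetic progressions to square moduli}

In this section $H$ is an integer with $x^{1/3}\le H\le x^{1/2}$, and $y$ runs
over positive integers. Put
$$
{\mathscr E}(y;k,a):=\sum_{\substack{y<n\le y+H\\ n\equiv a\md k}}\lambda^\flat(n).
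$$
If $(a,k)=1$ and $k\ll Hx^{-\eta}$, the fundamental lemma gives
\begin{equation}\label{FL}
\sum_{\substack{y<n\le y+H\\ n\equiv a\md k}}\lambda^\sharp(n)
=\{1+O(L^{-A})\}\frac H{\varphi(k)},
\end{equation}
the primes $\ell>z$ dividing $k$ affecting the main term by a factor
$1+O(L/z)$. We also need two known results. The first is a special case of
\cite[Theorem 1.1]{Kou15}.

\begin{lemma}\label{PNT}
For any $A>0$, uniformly for $k\le L^A$ and $(a,k)=1$, we have
$$
\sum_{y\le2x}\bigg|\sum_{\substack{y<p\le y+H\\ p\equiv a\md k}}\log p
-\frac H{\varphi(k)}\bigg|\ll\frac{xH}{L^A}.
$$
\end{lemma}

\begin{lemma}[Baier \& Zhao \cite{BZ08}]\label{BZ}
For complex numbers $c_n$ supported on $N$ consecutive integers, $Y\ge1$ and
$\varepsilon>0$, we have
$$
\sum_{b\le Y}\ \sum_{\substack{h\md{b^2}\\ (h,b)=1}}
\Big|\sum_nc_ne\Big(\frac{hn}{b^2}\Big)\Big|^2
\ll(NY)^\varepsilon\big(Y^3+N\sqrt Y\big)\sum_n|c_n|^2 .
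$$
\end{lemma}

Let $\rho_s(a)$ be the number of solutions of $u^2\equiv a\md{s^2}$.

\begin{theorem}\label{BDH}
Let $\eta,A>0$. If $W\ge1$, $W^2\le Hx^{-\eta}$ and $k\le L^A$, then
$$
\sum_{\substack{W<s\le2W\\ s\ {\rm odd}}}\ \sum_{y\le2x}\ \sum_{a\md{ks^2}}
\rho_s(a)\,|{\mathscr E}(y;ks^2,a)|\ll\frac{xHW}{L^A}.
$$
\end{theorem}

\begin{proof}
We first prove that, for every $A$,
\begin{equation}\label{variance}
\sum_{W<s\le2W}\ \sum_{y\le2x}\ \sum_{a\md{s^2}}|{\mathscr E}(y;s^2,a)|^2
\ll\frac{xH^2}{WL^A}.
\end{equation}
Let $F_y(\alpha):=\sum_{y<n\le y+H}\lambda^\flat(n)e(\alpha n)$. The inner sum
in (\ref{variance}) equals $s^{-2}\sum_{h\md{s^2}}|F_y(h/s^2)|^2$. Write the
reduced denominator of $h/s^2$ as $ab^2$ with $a$ square-free. Then $ab\mid s$,
so a given denominator arises from at most $2W/(ab)$ values of $s$. It is
therefore enough to show that, for $U,Y\ge1$ with $UY\le2W$,
$$
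\Sigma:=\sum_{y\le2x}\ \sum_{\substack{U\le a<2U\\ a\ \text{square-free}}}\
\sum_{Y\le b<2Y}\ \sum_{\substack{h\md{ab^2}\\ (h,ab)=1}}
\Big|F_y\Big(\frac h{ab^2}\Big)\Big|^2\ll\frac{UYxH^2}{L^{A+2}}.
$$
Put $L_1:=L^{A+4}$. There are four cases.

(i) $U\ge L_1$. For fixed $b$, the fractions are spaced by
$\gg(UY)^{-2}\gg1/H$. The classical large sieve gives $\Sigma\ll YxH^2L^2$.

(ii) $U<L_1\le Y\le x^{1/20}$. All the denominators are less than $\sqrt H$,
and the classical large sieve gives $\Sigma\ll xH^2L^2$.

(iii) $U<L_1$ and $Y>x^{1/20}$. Fix $a$, write $n=n_1+an_2$ with $0\le n_1<a$,
and apply Cauchy's inequality in $n_1$. The sums over $n_2$ have frequencies
$h/b^2$, each reduced fraction modulo $1$ occurring at most $a$ times. Lemma
\ref{BZ} gives
$$
\Sigma\ll x^{1+\varepsilon}\big(Y^3+H\sqrt Y\big)H
\ll Yx^{1+\varepsilon}H^2\big(x^{-\eta}+x^{-1/40}\big),
$$
which suffices for small $\varepsilon$.

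(iv) $U,Y<L_1$. Split $F_y$ into classes modulo $ab^2$. The function
$\lambda^\flat$ vanishes on the classes which are not reduced. On the others,
Lemma \ref{PNT} and (\ref{FL}) show that
$\sum_y|F_y(h/ab^2)|\ll xHL^{-A'}$ for every $A'$. Since $F_y\ll HL$, this
suffices.

This proves (\ref{variance}). A class modulo $ks^2$ is a union of $k$ classes
modulo $(ks)^2$. By Cauchy's inequality and (\ref{variance}) with $kW$ and
$\eta/2$ in place of $W$ and $\eta$, the bound (\ref{variance}) also holds for
the moduli $ks^2$, with any power of $L$. On the other hand, for odd $s$,
$$
\sum_{a\md{s^2}}\rho_s(a)^2
=\big|\{(u,u')\ {\rm mod}\ s^2: s^2\mid(u-u')(u+u')\}\big|\le s^2\tau(s^2),
$$
and $\sum_{s\le2W}\tau(s^2)\ll WL^2$, where $\tau$ is the divisor function. The
theorem follows by Cauchy's inequality.
\end{proof}

\section{An inverse theorem and proof of Theorem \ref{T1}}

In the next two statements $0<\delta<1/2$, and all constants are absolute.

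\begin{lemma}\label{Weyl}
Let $P(b)=\alpha_0+\alpha_1b+\alpha_2b^2$ have real coefficients, let
$k\in\{1,2\}$, and let $I$ be an interval of $M$ integers. Suppose that $M$ and
$N$ exceed a sufficiently large power of $1/\delta$, and that
$$
\E_{|b|\le N}\big|\E_{v\in I}\,e\big(v^kP(b)\big)\big|^2\ge\delta .
$$
Then there is a positive integer $g\le\delta^{-O(1)}$ such that
$\|g\alpha_j\|\le\delta^{-O(1)}M^{-k}N^{-j}$ for $j=1,2$.
\end{lemma}

\begin{proof}
The inner average is $\gg\delta$ for $\gg\delta N$ values of $b$. By Weyl's
inequality \cite[Lemma 4.4]{GT12} and the pigeonhole principle, there is
$g_0\le\delta^{-O(1)}$ such that $\|g_0P(b)\|\le\delta^{-O(1)}M^{-k}$ for at
least $\delta^{O(1)}N$ values of $b$. The conclusion is then the polynomial
form of Vinogradov's lemma \cite[Lemma 4.5]{GT12}.
\end{proof}

For real functions $f_1,f_2$ supported on the integers of $[1,2x]$, and for
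$d\ge1$, define
\begin{equation}\label{defS}
S(d):=\sum_{W<v\le2W}\ \sum_{\Delta(n,m)=dv^2}f_1(n)f_2(m).
\end{equation}
The terms have $|n+1-m|\le3\sqrt x$, and $S(d)=0$ for $d>D:=8x/W^2$.

\begin{theorem}\label{inverse}
There is an absolute constant $C$ with the following property. Let
$\delta^{-C}\le W\le\delta^Cx^{1/4}$ and $|f_1|,|f_2|\le1$. Let
$c:\Z\to[-1,1]$ be supported on $[1,D]$, and suppose that
$$
\Big|\sum_dc(d)S(d)\Big|\ge\frac{\delta x^{3/2}}W .
$$
Then there is an arithmetic progression ${\mathcal D}\subset[1,D]$, of
difference at most $\delta^{-C}$, such that
$\big|\sum_{d\in{\mathcal D}}c(d)\big|\ge\delta^CD$.
\end{theorem}

\begin{proof}
Replacing $\delta$ by a fixed power, we may suppose that it is small. Put
$$
T:=4\sqrt x,\qquad B:=\big[\delta^5\sqrt x/W^2\big].
$$
Then $W^2B\asymp\delta^5T$ and $BT\asymp\delta^5D$, and $B$ exceeds a large
power of $1/\delta$.

\smallskip
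{\it Step 1: removing $f_1$ and $f_2$.}
Fix $v$ and write $w=v^2$. A pair $(n,m)$ with $w\mid\Delta(n,m)$ is determined
by $d=\Delta(n,m)/w$ and $t=n+1-m$. The translation
$(n,m)\mapsto(n+wi,m+wj)$ permutes these pairs and replaces $d$ by
$$
d_{ij}:=d+4i-2t(i-j)-w(i-j)^2 .
$$
Let $i$ and $j$ run over $\{2,4,\dots,2B\}$. Then
$$
\sum_dc(d)S(d)=\sum_v\ \sum_{w\mid\Delta(n,m)}
\E_{i,j}\,f_1(n+wi)f_2(m+wj)c(d_{ij}).
$$
Only pairs with $|t|\le T$ and $d\ll D$ contribute. By two applications of
Cauchy's inequality, the fourth power of the inner average is at most
$$
\Omega(v,d,t):=\E_{i,i',j,j'}\,c(d_{ij})c(d_{i'j})c(d_{ij'})c(d_{i'j'}),
$$
which is non-negative for all $v,d,t$. As $WDT\asymp x^{3/2}/W$, H\"older's
inequality gives
\begin{equation}\label{box}
\delta^4\ll\frac1{DT}\,\E_{W<v\le2W}\sum_{d\in\Z}\sum_{|t|\le T}\Omega(v,d,t).
\end{equation}

\smallskip
{\it Step 2: the average over $v$.}
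Fix $i,i',j,j'$ and put $a=i'-i$, $b=j-j'$, $s_1=i-j$, $s_2=i'-j$. We replace
$t$ and $d$ by the integers
$$
t':=t+w(s_1+s_2)/2,\qquad d':=d+ws_1s_2 .
$$
For every $s$ we have $d-2ts-ws^2=d'-2t's-w(s-s_1)(s-s_2)$. Hence, in the new
variables, $d_{ij}$ and $d_{i'j}$ do not depend on $v$. With
$h:=d'+4i-2t'(i-j')$, the other two arguments are
$$
d_{ij'}=h-wb(b-a),\qquad d_{i'j'}=d_{ij'}-2a(t'+wb-2).
$$
Replacing the condition $|t|\le T$ by $|t'|\le T$ changes the right-hand side
of (\ref{box}) by $O(W^2B/T)=O(\delta^5)$. Define
$$
K_a(h,t):=c(h)\,c\big(h-2a(t-2)\big)\quad\text{for $|t|\le2T$},
$$
and $K_a(h,t):=0$ for $|t|>2T$. We bound the two factors independent of $v$ by
$1$, and note that each value of $(a,b)$ occurs with probability at most
$B^{-2}$. This gives
$$
\delta^4\ll\frac1{DT}\,\E_{|a|,|b|\le2B}\sum_{h,t}
\big|\E_v\,K_a\big(h-v^2b(b-a),\,t+v^2b\big)\big| .
$$
The sum has $O(DT)$ non-zero terms. Let
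$\widehat K_a(\alpha,\beta):=\sum_{h,t}K_a(h,t)e(\alpha h+\beta t)$. By
Cauchy's inequality and Parseval's identity,
$$
\delta^8DT\ll\E_a\int_0^1\!\!\int_0^1|\widehat K_a(\alpha,\beta)|^2\,
\E_b\big|\E_v\,e\big(v^2((\beta+a\alpha)b-\alpha b^2)\big)\big|^2\d\alpha\d\beta .
$$
Since $\iint|\widehat K_a|^2\ll DT$, we may discard the points at which the
average over $b$ is less than $\delta^9$. At the other points, Lemma \ref{Weyl}
gives $g\le\delta^{-O(1)}$ with
$$
\|g\alpha\|\le\frac{\delta^{-O(1)}}{W^2B^2},\qquad
\|g(\beta+a\alpha)\|\le\frac{\delta^{-O(1)}}{W^2B}.
$$
So $\|g\beta\|\le\delta^{-O(1)}/T$, and $\beta$ lies in a set of measure at
most $\delta^{-O(1)}/T$ which does not depend on $a$ or $\alpha$. Thus some
$\beta$ satisfies
\begin{equation}\label{beta}
\E_a\int_0^1|\widehat K_a(\alpha,\beta)|^2\d\alpha\ge\delta^{O(1)}DT^2 .
\end{equation}

\smallskip
{\it Step 3: the average over $a$.}
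By Parseval's identity and $|c(h)|\le1$, the integral in (\ref{beta}) is at
most
$$
\sum_h\Big|\sum_{|t|\le2T}c\big(h-2a(t-2)\big)e(\beta t)\Big|^2
=\int_0^1|\widehat c(\xi)|^2\Big|\sum_{|t|\le2T}e\big(t(\beta+2a\xi)\big)\Big|^2\d\xi,
$$
where $\widehat c(\xi):=\sum_dc(d)e(\xi d)$. Therefore
$$
\int_0^1|\widehat c(\xi)|^2\,\E_a\big|\E_t\,e\big(t(\beta+2a\xi)\big)\big|^2\d\xi
\ge\delta^{O(1)}D .
$$
As $\int|\widehat c|^2\le D$, we may restrict to those $\xi$ for which the
average over $a$ is at least $\delta^{O(1)}$. By Lemma \ref{Weyl}, and since
$BT\asymp\delta^5D$, each of them satisfies $\|g\xi\|\le\delta^{-O(1)}/D$ for
some $g\le\delta^{-O(1)}$. They form a set of measure at most
$\delta^{-O(1)}/D$, so one of them has $|\widehat c(\xi)|\ge\delta^{O(1)}D$.
Finally we split $\widehat c(\xi)$ into classes modulo $g$. On each class the
total variation of $e(\xi d)$ over $[1,D]$ is at most $\delta^{-O(1)}$, and
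partial summation produces ${\mathcal D}$.
\end{proof}

We apply this with
\begin{equation}\label{pairs}
(f_1,f_2)=\big(\lambda^\flat1_{[1,x]},\,\lambda1_{[1,2x]}\big)
\quad\text{or}\quad
\big(\lambda^\sharp1_{[1,x]},\,\lambda^\flat1_{[1,2x]}\big).
\end{equation}

\begin{lemma}\label{meansquare}
Let $\eta,A>0$ and $x^\eta\le W\le x^{1/4-\eta}$. For both choices in
(\ref{pairs}), we have $\sum_{d\ge1}S(d)^2\ll x^2/L^A$.
\end{lemma}

\begin{proof}
We first show that, for any $A'>0$ and any progression
${\mathcal D}\subset[1,D]$ of difference $k\le L^{A'}$,
\begin{equation}\label{major}
\sum_{d\in{\mathcal D}}S(d)\ll\frac{x^{3/2}}{WL^{A'}}.
\end{equation}
Only odd $v$ occur, since $n$ and $m$ are odd. By the symmetry of $\Delta$ we
may call $n$ the variable weighted by $\lambda^\flat$. Fix $v$ and $m$. As
$\Delta$ is quadratic in $n$, the size conditions confine $n$ to at most two
intervals $I\subset[1,2x]$, at distance $O(\sqrt x)$ from $m$. The congruence
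conditions confine $n$ to certain classes $a$ modulo $kv^2$, all with
$v^2\mid\Delta(a,m)$. With $H:=[\sqrt x/L^{2A'+2}]$, we have
$$
\sum_{\substack{n\in I\\ n\equiv a\md{kv^2}}}\lambda^\flat(n)
=\frac1H\sum_{y\in I}{\mathscr E}(y;kv^2,a)+O\Big(\frac{LH}{W^2}\Big).
$$
By (\ref{param}), a given $a$ restricts $m$ to $\rho_v(a)$ classes modulo
$v^2$. So for each $v$ there are $O(kx)$ pairs $(m,a)$, and a given $(y,a)$
arises from $O(\rho_v(a)\sqrt x/W^2)$ values of $m$. The sum in (\ref{major})
is thus
$$
\ll\frac{L\sqrt x}{HW^2}\sum_{v\ {\rm odd}}\sum_{y\le2x}\sum_{a\md{kv^2}}
\rho_v(a)|{\mathscr E}(y;kv^2,a)|+\frac{kxL^2H}W,
$$
and (\ref{major}) follows from Theorem \ref{BDH}.

Now suppose that $\sum_dS(d)^2\ge x^2/L^A$. Trivially
$|S(d)|\le C_0W\sqrt xL^2$ with $C_0$ absolute. We apply Theorem \ref{inverse}
to $f_1/(2L)$ and $f_2/(2L)$, with $c(d)=S(d)/(C_0W\sqrt xL^2)$ for $d\ge1$ and
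$\delta=L^{-A-5}$. It gives a progression ${\mathcal D}$ of difference at most
$\delta^{-C}$ with $|\sum_{d\in{\mathcal D}}S(d)|\gg\delta^Cx^{3/2}/W$. For
large $x$, this contradicts (\ref{major}) with $A'=C(A+5)+1$.
\end{proof}

We can now prove Theorem \ref{T1}. It is enough to treat $Q/2<d\le Q$. Let
$\psi_d(x)$ be the sum of $\log p\log q$ over the pairs counted by
$\pi_d^{\rm twin}(x)$.

First fix $x$ with $x^{1/2+\eta}\le Q\le x^{1-\eta}$, and put $V:=\sqrt{x/Q}$.
By (\ref{trivial}), the pairs with $\min(p,q)\le\sqrt x$ contribute
$O(\sqrt xL^2)$. Hence
$$
\psi_d(x)-\psi_d^\sharp(x)
=\sum_{v\le3V}\sum_{\substack{n\le x,\ m\le2x\\ \Delta(n,m)=dv^2}}
\big\{\lambda^\flat(n)\lambda(m)+\lambda^\sharp(n)\lambda^\flat(m)\big\}
+O(\sqrt xL^2).
$$
The terms with $v\ll V/L^{A+2}$ contribute $O(x/(\sqrt QL^A))$ trivially. The
rest is made up of $O(L)$ sums $S(d)$ with $V/L^{A+2}\ll W\ll V$. By Lemma
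\ref{meansquare}, with $\eta/3$ and $3A+3$ in place of $\eta$ and $A$, each of
them is at most $x/(\sqrt QL^{A+1})$ in absolute value for all but
$O(Q/L^{A+1})$ values of $d$. Since $A$ is arbitrary, Lemma \ref{model} shows
that
\begin{equation}\label{psi}
\psi_d(x)=\{1+O(L^{-A})\}\,C_d^{\rm twin}x
\end{equation}
for all but $O(Q/L^{2A+1})$ of the $d\in(Q/2,Q]$ with $d\equiv3\md8$.

We apply this at the $O((\log Q)^{A+1})$ points
$$
x=Q^{1+\varepsilon/2}\big(1+(\log Q)^{-A}\big)^j\le2Q^{2-\varepsilon}\qquad(j\ge0).
$$
As $\psi_d$ is non-decreasing, (\ref{psi}) holds on the whole interval
$[Q^{1+\varepsilon/2},Q^{2-\varepsilon}]$ for all but $O(Q/(\log Q)^A)$ values
of $d$. Finally $\log q=\log p+O(p^{-1/2})$, so the theorem follows by partial
summation. The primes $p\le Q^{1+\varepsilon/2}$ are handled by
(\ref{trivial}) and the lower bound for $C_d^{\rm twin}$ in Lemma \ref{model}.
\qed

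\section{The trace method and proof of Theorems \ref{T2} and \ref{T3}}

We use the matrix form of Bernstein's inequality.

\begin{lemma}[Tropp {\cite[Theorem 1.6]{Tr12}}]\label{Tropp}
Let $Z_r$ be finitely many independent real random matrices of the same size,
with at most $B$ rows and at most $B$ columns. Suppose that $\E Z_r=0$, that
$\|Z_r\|\le3$, and that $\sum_r\E Z_rZ_r^{\rm T}$ and
$\sum_r\E Z_r^{\rm T}Z_r$ have norm at most $\sigma^2$. Then, for $u\ge0$,
$$
{\rm Prob}\Big(\Big\|\sum_rZ_r\Big\|\ge u\Big)
\le2B\exp\Big(-\frac{u^2}{2(\sigma^2+u)}\Big).
$$
\end{lemma}

For real functions $f_1,f_2$ and a positive integer $H$, put
$$
{\mathscr B}(y;w):=\sum_{\substack{y<n,m\le y+H\\ w\mid\Delta(n,m)}}f_1(n)f_2(m).
$$
The next theorem reduces the modulus $wr^2$, which may be much larger than $H$,
to the modulus $w$.

\begin{theorem}\label{sparse}
Let $w$ be odd, $w\le H\le x$ and $B:=\lceil H/w\rceil$. Let $R\ge4$ satisfy
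$R^{3/2}\le B\le R^2$, and let ${\mathcal P}$ be a set of primes of $(R,2R]$
not dividing $w$. Suppose that $|f_1|,|f_2|\le1$, and that $f_1,f_2$ vanish on
the multiples of the primes of ${\mathcal P}$. Then
$$
\sum_{y\le x}\bigg|\sum_{r\in{\mathcal P}}
\bigg({\mathscr B}(y;wr^2)-\frac{{\mathscr B}(y;w)}{r^2}\bigg)\bigg|
\ll\frac{xH^2}{wR}
\bigg\{\bigg(\frac{R^3}{B^2}\bigg)^{1/6}\log B+\bigg(\frac{R^{10}w}x\bigg)^{1/6}\bigg\}.
$$
\end{theorem}

\begin{proof}
Write $y=y_0+wk$ with $1\le y_0\le w$ and $0\le k<K:=\lceil x/w\rceil$, and
split the sums ${\mathscr B}$ according to the class $u$ of (\ref{param}). Fix
one of the $w^2$ pairs $(y_0,u)$. Let $n_i=n_0+wi$ and $m_j=m_0+wj$ be the
integers of $(y_0,y_0+H]$ congruent to $u^2$ and $(u-1)^2$ modulo $w$
respectively. There are at most $B$ of each. The pairs to be summed are
$(n_i+wk,m_j+wk)$, and
$$
\Delta(n_i+wk,m_j+wk)=\Delta(n_i,m_j)+4wk .
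$$

For $r\in{\mathcal P}$ we define two matrices with entries $0$ and $1$. The
entry $J_r(i,j)$ is $1$ when $n_i-m_j\not\equiv\pm1\md r$. The entry
$G_r(k)(i,j)$ is $1$ when, in addition, $r^2\mid\Delta(n_i,m_j)+4wk$. Put
$$
Z_r(k):=G_r(k)-r^{-2}J_r,\qquad Z(k):=\sum_{r\in{\mathcal P}}Z_r(k).
$$
If $n-m\equiv\pm1\md r$ and $r\mid\Delta(n,m)$, then $r\mid nm$, and so
$f_1(n)f_2(m)=0$. Moreover $J_r$ has $O(B^2/R)$ zero entries. The contribution
of $(y_0,u,k)$ to the left-hand side of the theorem is therefore
\begin{equation}\label{block}
\ll B\|Z(k)\|+B^2/R^2 .
\end{equation}
We use the inequality $\|Z(k)\|^6\le\Phi(k):=\tr\big((Z(k)Z(k)^{\rm T})^3\big)$.
The function $\Phi$ is periodic, so it has a finite expansion
$\Phi(k)=\sum_{\xi\in\Q/\Z}\gamma(\xi)e(\xi k)$.

\smallskip
{\it The mean value.}
Let $k$ be uniformly distributed modulo $\prod_{r\in{\mathcal P}}r^2$. Since
$r\nmid4w$, the matrices $Z_r(k)$ are independent and have mean zero. A
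non-zero entry of $G_r$ at the pair $(n,m)$ means that $t=n+1-m$ satisfies
$t^2\equiv4n\md{r^2}$ and $r\nmid t$. Given $n$, this leaves at most two
classes for $m$ modulo $r^2$. As $B<r^2$, each row of $G_r$ has at most two
non-zero entries, and the same holds for the columns by symmetry. Hence
$\|G_r\|\le2$ and $\|Z_r\|\le3$.

Next, $\E Z_rZ_r^{\rm T}=\E G_rG_r^{\rm T}-r^{-4}J_rJ_r^{\rm T}$ is positive
semi-definite, so its norm is at most that of $\E G_rG_r^{\rm T}$. The latter
is a symmetric matrix with non-negative entries and row sums at most $2B/r^2$.
The same applies to the transposes. Lemma \ref{Tropp} with $\sigma^2=2B/R\ge1$
now gives
\begin{equation}\label{zero}
\gamma(0)\le B\,\E\|Z\|^6\ll B(B/R)^3(\log B)^6 .
\end{equation}

\smallskip
{\it The small frequencies.}
We have
$$
Z_r(k)=\sum_{h=1}^{r^2-1}e\Big(\frac{4whk}{r^2}\Big)U_{r,h},
\qquad
U_{r,h}(i,j):=\frac{J_r(i,j)}{r^2}\,e\Big(\frac{h\Delta(n_i,m_j)}{r^2}\Big).
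$$
The Hilbert--Schmidt norm of $U_{r,h}$ is at most $B/R^2$. To bound its
operator norm, note that $\Delta(n_i,m_j)-2w^2ij$ is the sum of a function of
$i$ and a function of $j$. Also, by orthogonality modulo $r$, the entry
$J_r(i,j)$ is a linear combination of the functions $e(a(n_i-m_j)/r)$, with
coefficients whose absolute values sum to at most $3$. So $\|U_{r,h}\|$ is at
most $3r^{-2}$ times the norm of the matrix $(e(2hw^2ij/r^2))_{i,j}$.

The reduced denominator $g$ of $2hw^2/r^2$ is $r$ or $r^2$. By orthogonality
modulo $g$, the last matrix has norm at most $\lceil B/g\rceil\sqrt g$. This is
$\ll B/\sqrt R$ in both cases, because $B\ge R^{3/2}$. Thus
$\|U_{r,h}\|\ll BR^{-5/2}$. Using the Hilbert--Schmidt norm for two factors and
the operator norm for the other four, we obtain
$$
\tr\big(U_{r_1,h_1}U_{r_2,h_2}^{\rm T}\cdots U_{r_5,h_5}U_{r_6,h_6}^{\rm T}\big)
\ll B^6R^{-14}.
$$

This term has frequency $\xi=4w\sum_\nu h_\nu/r_\nu^2$. For fixed
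$r_1,\dots,r_6$, the map $(h_\nu)\mapsto\xi$ is a homomorphism from a group of
order $O(R^{12})$ onto a finite subgroup of $\R/\Z$. In any such subgroup, the
proportion of elements with $0<\|\xi\|\le1/K$ is at most $2/K$. There are
$O(R^6)$ choices of the primes, so
\begin{equation}\label{nonzero}
\sum_{0<\|\xi\|\le1/K}|\gamma(\xi)|\ll\frac{B^6R^4}K .
\end{equation}

\smallskip
{\it Conclusion.}
The Fej\'er weight $\omega(k):=\big(\sin(\pi k/2K)/(\pi k/2K)\big)^2$ is
$\gg1$ for $|k|\le K$, and
$\sum_{k\in\Z}\omega(k)e(\xi k)=2K\max(0,1-2K\|\xi\|)$. As $\Phi\ge0$, we
deduce from (\ref{zero}) and (\ref{nonzero}) that
$$
\frac1K\sum_{0\le k<K}\|Z(k)\|^6
\ll\Big(\frac BR\Big)^6\Big\{\frac{R^3}{B^2}(\log B)^6+\frac{R^{10}}K\Big\}.
$$
It remains to sum (\ref{block}) over $k$ by H\"older's inequality, and then
over $y_0$ and $u$. We have $w^2KB^2\asymp xH^2/w$. The second term of
(\ref{block}) is acceptable because $R^3/B^2\ge1/R$.
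\end{proof}

We now fix the parameters for both remaining proofs. Let $8/17<\theta\le1/2$,
and put
$$
Q:=x^\theta,\qquad V:=\sqrt{x/Q},\qquad H:=[\sqrt x\,].
$$
The condition $\theta>8/17$ means that $1-2\theta<\theta/8$. Choose $\eta>0$
with $1-2\theta+3\eta\le\theta/8$, and let
\begin{equation}\label{rangeR}
x^{1-2\theta+\eta}\le R\le x^{\theta/8-\eta},\qquad W:=2V/R .
\end{equation}
For odd $s\in(W,2W]$, take $w=s^2$ in Theorem \ref{sparse}, and let
${\mathcal P}_s$ be the set of all primes of $(R,2R]$ not dividing $s$. Then
$H/w\asymp R^2x^{\theta-1/2}$ and $H/w\le R^2/4$. Hence
$$
B\le R^2,\qquad B^2/R^3\gg x^\eta,\qquad R^{10}w/x\asymp R^8/Q\le x^{-8\eta}.
$$
So, if $f_1,f_2$ are supported on primes greater than $\sqrt x$ and bounded by
$2L$ on $[1,2x]$,
\begin{equation}\label{key}
\sum_{y\le x}\Big|\sum_{r\in{\mathcal P}_s}{\mathscr B}(y;r^2s^2)
-\mu_s{\mathscr B}(y;s^2)\Big|\ll\frac{x^{1-\eta/7}H^2}{W^2R},
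\qquad
\mu_s:=\sum_{r\in{\mathcal P}_s}\frac1{r^2}.
\end{equation}
Here $\mu_s\gg1/(RL)$, since $s$ has $O(1)$ prime factors greater than $R$.

We also have $W^2\le Hx^{-\eta}$. Put $X_s:=H/(2\varphi(s^2))$. By (\ref{FL}),
\begin{equation}\label{lower}
\sum_{\substack{y<n\le y+H\\ n\equiv a\md{s^2}}}\lambda(n)
\ge X_s-|{\mathscr E}(y;s^2,a)|\qquad\text{if $(a,s)=1$},
\end{equation}
and by Theorem \ref{BDH},
\begin{equation}\label{errors}
\sum_{\substack{W<s\le2W\\ s\ {\rm odd}}}\ \sum_{y\le x}\ \sum_{u\md{s^2}}
|{\mathscr E}(y;s^2,u^2)|\ll\frac{xHW}{L^A}.
\end{equation}
Finally, if $x/2<n\le x$ and $|n-m|\le H$, then $0<\Delta(n,m)\le4x$. As
$2V<rs\le8V$, for such pairs
\begin{equation}\label{smalld}
r^2s^2\mid\Delta(n,m)\quad\Longrightarrow\quad
\Delta(n,m)=d(rs)^2\ \text{ with }\ 1\le d\le Q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\theta=1/\kappa$ and $f_1=f_2=\lambda$, and let $y$ run over $(x/2,x-H]$.
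For odd $s$, the number of $u$ modulo $s^2$ with $(u(u-1),s)=1$, multiplied by
$X_s^2$, is
$$
\frac{H^2}{4s^2}\prod_{\ell\mid s}\Big(1-\frac1{(\ell-1)^2}\Big)\gg\frac{H^2}{W^2}.
$$
By (\ref{param}), (\ref{lower}) and $\lambda\ge0$, the sum
${\mathscr B}(y;s^2)$ is at least this quantity minus
$2X_s\sum_u|{\mathscr E}(y;s^2,u^2)|$. Since $X_s\ll HL/W^2$, it follows from
(\ref{errors}) that $\sum_s\sum_y{\mathscr B}(y;s^2)\gg xH^2/W$. Then
(\ref{key}) gives
\begin{equation}\label{oneR}
\sum_s\sum_{r\in{\mathcal P}_s}\sum_y{\mathscr B}(y;r^2s^2)
\gg\frac{xH^2}{WRL}\asymp\frac{xH^2}{VL}.
\end{equation}

Let $N(d)$ be the number of solutions of $\Delta(p,q)=dv^2$ with
$x/2<p,q\le x$ and $2V<v\le8V$. We sum (\ref{oneR}) over the $\gg L$ powers of
two $R$ satisfying (\ref{rangeR}). A triple $(p,q,v)$ occurs for at most $H$
values of $y$. It occurs for $O(1)$ factorizations $v=rs$, since $r>x^\eta$. In
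view of (\ref{smalld}), we obtain
\begin{equation}\label{first}
\sum_{d\le Q}N(d)\gg\frac{xH}{VL^2}\asymp\frac{x\sqrt Q}{L^2}.
\end{equation}

To bound $\sum_dN(d)^2$, fix $v$ and $v'$, and consider the triples $(d,t,t')$
with $1\le d\le Q$ and $|t|,|t'|\le2\sqrt x$. We must count those for which
each of
$$
t^2+dv^2,\qquad(t-2)^2+dv^2,\qquad t'^2+dv'^2,\qquad(t'-2)^2+dv'^2
$$
is four times a prime greater than $x/2$. Modulo an odd prime $\ell$, each of
these expressions vanishes for a proportion exactly $1/\ell$ of the triples,
whether or not $\ell\mid vv'$. Any two vanish together for a proportion at most
$4/\ell^2$. We thus have a sieve problem with densities
$4/\ell+O(1/\ell^2)$, uniformly in $v$ and $v'$, in a box whose sides exceed
$x^{8/17}$. Sieving by the primes up to $x^{1/100}$ with Selberg's sieve
\cite[Chapter 4]{HR74} leaves $O(Qx/L^4)$ triples. Therefore
\begin{equation}\label{second}
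\sum_{d\le Q}N(d)^2\ll\frac{V^2Qx}{L^4}=\frac{x^2}{L^4}.
\end{equation}
By (\ref{first}), (\ref{second}) and Cauchy's inequality, there are $\gg Q$
integers $d\le Q$ for which $N(d)$ is at least half its mean value. At least
half of them satisfy $d\gg Q$, and for these
$\pi_d^{\rm twin}(x)\ge N(d)\gg x/(\sqrt dL^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let ${\mathcal X}$ be the set of primes $p\in(x/2,x]$ for which
$\Delta(p,q)=dv^2$ has no solution with $q\ne p$, $v\ge1$ and $1\le d\le Q$. By
(\ref{CM}) and the symmetry of $\Delta$, a solution provides both curves $E$
and $E'$. After decreasing $\theta$ and summing over dyadic ranges, it is
therefore enough to prove that $|{\mathcal X}|\ll x/L^A$ for
$8/17<\theta\le1/2$. We first remove from ${\mathcal X}$ the $O(x/V)$ primes
for which $\Delta(p,p)=4p-1$ is divisible by the square of an integer greater
than $2V$.

Take $f_1=1_{\mathcal X}$, $f_2=\lambda$ and any $R$ as in (\ref{rangeR}), and
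let $s$ run over the primes of $(W,2W]$. By (\ref{smalld}), all the sums
${\mathscr B}(y;r^2s^2)$ vanish. So (\ref{key}) gives
\begin{equation}\label{upper}
\sum_s\sum_{y\le x}{\mathscr B}(y;s^2)\ll\frac{xH^2}{WL^A}.
\end{equation}

Let $M$ be the number of pairs $(p,s)$ with $p\in{\mathcal X}$ and $(p/s)=1$.
For such a pair there is a root of $u^2\equiv p\md{s^2}$ with
$u\not\equiv1\md s$. Every $m\equiv(u-1)^2\md{s^2}$ then satisfies
$s^2\mid\Delta(p,m)$. Each $p$ lies in $H$ intervals $(y,y+H]$, and each class
modulo $s^2$ meets such an interval in $O(H/W^2)$ integers. By (\ref{lower})
and (\ref{errors}), the left-hand side of (\ref{upper}) is thus at least
$$
\frac{H^2M}{8W^2}+O\Big(\frac{xH^2}{WL^A}\Big).
$$
Hence $M\ll xW/L^A$.

On the other hand, $(\cdot/ss')$ is a non-principal character when $s\ne s'$,
and $W\le x^{1/3}$. Therefore
$$
\sum_{n\le x}\Big|\sum_s\Big(\frac ns\Big)\Big|^2\ll xW+W^4\ll xW .
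$$
By Cauchy's inequality,
$$
M=\frac12\sum_{p\in{\mathcal X}}\sum_s\Big\{1+\Big(\frac ps\Big)\Big\}
=\frac12|{\mathcal X}|\,\{\pi(2W)-\pi(W)\}+O\big(x\sqrt W\big).
$$
Since $W\ge x^{3/16}$, it follows that $|{\mathcal X}|\ll x/L^{A-1}$. As $A$ is
arbitrary, the theorem is proved.
\end{proof}

\end{document}
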